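\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\C{\mathbf{C}}
\def\R{\mathbf{R}}
\def\CP{\mathbf{P}}
\def\RP{\mathbf{RP}}
\def\cR{\mathcal{R}}
\def\Ka{K_{\boldsymbol a}}
\def\qed{\hfill$\Box$\medskip}

\title{Stokes' formula and real Schubert calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent
{\bf 1. Introduction}
\medskip

We give a short proof of the theorem of Eremenko, Gabrielov, Shapiro and
Vainshtein \cite{egsv} on Schubert problems defined by secants of the rational
normal curve. The reality of the solutions comes from one integration by parts,
followed by an induction based on the open mapping theorem.

Fix integers $d$ and $\boldsymbol a=(a_1,\ldots,a_q)$ with
\begin{equation}\label{a}
1\leq a_j\leq d-1,\qquad a_1+\ldots+a_q=2d-2,
\end{equation}
and subspaces $W_j$ of dimension $a_j$ in the complex projective space $\CP^d$.
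\medskip

\noindent
{\bf Problem 1.} {\em Find all subspaces $X\subset\CP^d$ of codimension $2$
such that}
\begin{equation}\label{schub}
\dim X\cap W_j\geq a_j-1,\qquad 1\leq j\leq q.
\end{equation}

The $j$-th condition defines a special Schubert variety of codimension $a_j$ in
the Grassmannian. By Pieri's formula \cite[Ch.~1, \S5]{gh}, the intersection
number of these varieties is the Kostka number $\Ka$. It counts the
$2\times(d-1)$ arrays with non-decreasing rows and strictly increasing columns
in which each $j$ occurs $a_j$ times. Thus there are exactly $\Ka$ solutions
whenever the varieties are smooth and transversal at all their common points.

Put $E(z)=(1:z:\ldots:z^d)$. Finite subsets of $\RP^1$ are called
{\em separated} if they lie in pairwise disjoint closed arcs, and a subspace is
{\em real} if it is given by real equations.
\medskip

\noindent
{\bf Theorem 1.} {\em Suppose that $A_1,\ldots,A_q\subset\RP^1$ are separated,
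$A_j$ has $a_j+1$ points, and $W_j$ is the span of $E(A_j)$. Then every solution
of Problem~$1$ is real, and there are exactly $\Ka$ solutions.}
\medskip

This is the main theorem of \cite{egsv} with one addition. There the number of
solutions is found for generic $A_j$, and the question whether genericity is
needed is left open.

When the points of each $A_j$ merge, the $W_j$ become osculating subspaces, and
the reality statement becomes the B. and M. Shapiro conjecture in codimension
$2$. Eremenko and Gabrielov \cite{eg} proved it by constructing a real rational
function with prescribed critical points for each planar diagram of a certain
kind, called a net. Their second proof \cite{eg2} replaces uniformization by
degeneration and analytic continuation. Other proofs use the Gaudin model
\cite{mtv}, topological degree \cite{lp} or Loewner energy \cite{pw}.

The argument of \cite{egsv} starts from the functions constructed in \cite{eg},
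applies Brouwer's theorem to each suitable net, and matches these nets with
tableaux to see that no room is left for non-real solutions. Karp and Purbhoo
\cite{kp} combined this scheme, in the form given in \cite{er}, with
representation theory. They treat conditions of codimension $1$ on every
Grassmannian, which includes the case $\boldsymbol a=(1,\ldots,1)$ of Theorem~1.

We use none of these results. We take an arbitrary complex solution and show
that it is real, without constructing or counting real solutions. There are
three steps.
\medskip

\noindent
1. The case of tangent lines, that is, the theorem of \cite{eg} for simple
critical points, follows from identity (\ref{id}) and Stokes' formula (Lemma~1).
The underlying differential equation is classical; see \cite[\S2]{eg2}. The idea
of deducing its reality from self-adjointness is due to Mukhin, Tarasov and
Varchenko \cite{mtv}. Our computation was suggested by Faltings' work on real
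projective structures \cite{fa}, and by the joint solutions of holomorphic and
antiholomorphic equations in \cite{efk}. We know of no earlier appearance of
(\ref{id}).
\medskip

\noindent
2. Tangent lines are replaced by secants, one at a time (Lemma~3). This uses a
form of Rolle's theorem (Lemma~2) which is implicit in \cite{eg,egsv}; see also
\cite{er}.
\medskip

\noindent
3. Reality implies transversality (Lemma~4), and this gives the count. The
principle is known \cite[Theorem~13.2]{so}, \cite[Theorem~2.19]{ks}. We prove it
by an argument of Rellich \cite{re}.
\bigskip

\noindent
{\bf 2. Rational functions}
\medskip

As in \cite{egsv}, we identify a linear form $b_0z_0+\ldots+b_dz_d$ with the
polynomial $b_0+\ldots+b_dz^d$. The forms vanishing on $X$ then make up a
two-dimensional space $V$ of polynomials of degree at most $d$, and $X$ is real
exactly when $V$ has a real basis. Let $G$ be the Grassmannian of all such $V$.
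Its dimension is
$$n=2d-2.$$
For a basis $f_1,f_2$ of $V$, consider the polynomials
$$B_V(x,y)=\frac{f_1(x)f_2(y)-f_2(x)f_1(y)}{x-y},\qquad
w_V=f_1'f_2-f_1f_2'.$$
A change of basis multiplies both by the same constant. The Wronskian
$w_V(x)=B_V(x,x)$ is a non-zero polynomial of degree at most $n$. It vanishes at
the finite critical points of the rational function $f_1/f_2$. A common zero of
$f_1$ and $f_2$ is called a {\em base point} of $V$; it is a multiple zero of
$w_V$.

For fixed $x$ and $y$, $B_V(x,y)$ is a linear form in the Pl\"ucker coordinates
of $V$. We need two standard facts about such forms. If $n-1$ of them vanish at
a point of $G$, then they vanish on an irreducible projective curve in $G$
through this point. Also, every linear form has a zero on every projective curve.

The arcs containing the $A_j$ do not cover $\RP^1$, since $q\geq2$. A real
M\"obius change of $z$ induces a real projective transformation of $\CP^d$, so
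we may assume that these arcs are segments of $\R$. Condition (\ref{schub}) says
that the vectors $(f_1(x),f_2(x))$, $x\in A_j$, span a space of dimension at
most one. So Problem~1 and Theorem~1 take the following form.
\medskip

\noindent
{\bf Problem $\mathbf{1'}$.} {\em Find all $V\in G$ such that $B_V(x,y)=0$
whenever $x$ and $y$ are distinct points of the same $A_j$.}
\medskip

\noindent
{\bf Theorem $\mathbf{1'}$.} {\em For separated sets $A_j\subset\R$ of $a_j+1$
points, with $a_j$ as in $(\ref{a})$, every solution of Problem~$1'$ is real,
and there are exactly $\Ka$ solutions.}
\bigskip

\noindent
{\bf 3. Proof of Theorem $\mathbf{1'}$}
\medskip

\noindent
{\bf Lemma 1.} {\em If $w_V$ has $n$ distinct real zeros, then $V$ is real.}
\medskip

{\em Proof.} Choose the basis so that $w=w_V$ is monic, and therefore real.
Substitution shows that $V$ is the solution space of
\begin{equation}\label{ode}
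\left(\frac{f'}{w}\right)'=-\frac{P}{w^2}\,f,\qquad\text{where}\quad
P=f_1''f_2'-f_1'f_2''.
\end{equation}
Write $g^*(z)=\overline{g(\bar z)}$. Then $f_1^*,f_2^*$ solve the same equation
with $P^*$ in place of $P$. So it is enough to show that
$$\phi=(P-P^*)/w$$
is zero, for then $V$ is invariant under conjugation. The poles of $\phi$ are at
most simple. As $\deg w=n$, the space $V$ contains a polynomial of degree $d$.
Inserting it in (\ref{ode}) gives $P/w=d(d-1)z^{-2}+O(z^{-3})$, so
$\phi=O(z^{-3})$ at infinity.

Put
$$u(z)=f_1(z)f_2(\bar z)-f_2(z)f_1(\bar z)=(z-\bar z)B_V(z,\bar z).$$
Then $u$ is a combination of $f_1,f_2$, and $\bar u$ is a combination of
$f_1^*,f_2^*$, in both cases with antiholomorphic coefficients. These
coefficients are constants for $\partial=\partial/\partial z$, so
$$\partial\left(\frac{\partial u}{w}\right)=-\frac{P}{w^2}\,u,\qquad
\partial\left(\frac{\partial\bar u}{w}\right)=-\frac{P^*}{w^2}\,\bar u.$$
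Hence $\partial\big((u\,\partial\bar u-\bar u\,\partial u)/w\big)=\phi|u|^2/w$.
We multiply this by the antiholomorphic function $\bar\phi/\bar w$ and obtain,
away from the zeros of $w$,
\begin{equation}\label{id}
\partial F=\left|\frac{\phi u}{w}\right|^2,\qquad\text{where}\quad
F=\frac{\bar\phi\,(u\,\partial\bar u-\bar u\,\partial u)}{|w|^2}.
\end{equation}

Let $c$ be a zero of $w$. {\em Since $c$ is real}, both factors $z-\bar z$ and
$B_V(z,\bar z)$ of $u$ vanish at $c$. So, as $r=|z-c|\to0$, we have $u=O(r^2)$,
the first derivatives of $u$ are $O(r)$, and
$$F=O(r^{-1}\cdot r^3\cdot r^{-2})=O(1).$$
The degree of $u$ as a polynomial in $z,\bar z$ is at most $n+1$. So, as
$r=|z|\to\infty$,
$$F=O(r^{-3}\cdot r^{2n+1}\cdot r^{-2n})=O(r^{-2}).$$
Thus the integrals of $F\,d\bar z$ over small circles around the zeros of $w$,
and over large circles, tend to zero. By Stokes' formula and (\ref{id}), the
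integral of $|\phi u/w|^2$ over the plane is zero. Finally $u\not\equiv0$,
because $B_V(z,\bar z)=w(z)$ on $\R$. Therefore $\phi=0$.
\qed

Let $\cR$ be the set of real $V\in G$ for which $w_V$ has only real zeros. By
Hurwitz's theorem, $\cR$ is closed.
\medskip

\noindent
{\bf Lemma 2.} {\em Let $V\in\cR$, $x<y$ and $B_V(x,y)=0$. Then $w_V$ has a zero
in $(x,y)$, or one of $x,y$ is a base point.}
\medskip

{\em Proof.} Suppose not, and put $f=f_1/f_2$ for a real basis. Then
$f(x)=f(y)$, and $f$ has no critical points in $(x,y)$. So the points adjacent
to $(x,y)$ on one of its two sides are mapped into the upper half-plane $H$, and
$[x,y]$ lies in the closure of one component $D$ of $f^{-1}(H)$. All critical
values of $f$ belong to $\RP^1$, so $f:D\to H$ is a covering, and hence a
bijection. Its inverse $g$ is a branch of an algebraic function, and so extends
continuously to the closure of $H$ in the sphere. By continuity,
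$x=g(f(x))=g(f(y))=y$, a contradiction.
\qed

We consider segments $[x,y]\subset\R$ with $x\leq y$, and call a segment
{\em proper} if $x<y$. A {\em system} is a finite set of segments, any two of
which either are disjoint, or are both proper and share only an endpoint. We say
that $V$ {\em satisfies} a system if $B_V(x,y)=0$ for each of its segments
$[x,y]$. For a segment $[c,c]$ this means $w_V(c)=0$.

A base point is a multiple zero of $w_V$, and it lies in at most two segments of
a system. So Lemma~2 has the following
\medskip

\noindent
{\bf Corollary.} {\em If $V\in\cR$ satisfies a system of $m$ segments, then
their union contains at least $m$ zeros of $w_V$, counted with multiplicity. In
particular $m\leq\deg w_V\leq n$.}
\medskip

\noindent
{\bf Lemma 3.} {\em If $V_0\in G$ satisfies a system of $n$ segments, then
$V_0\in\cR$.}
\medskip

{\em Proof.} We use induction on the number of proper segments. If there are
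none, Lemma~1 applies. Otherwise let $[\alpha,\beta]$ be a proper segment, and
$S$ the system of the other $n-1$ segments. Take an irreducible projective curve
in $G$ through $V_0$, all of whose points satisfy $S$. Let $C$ be its
normalization, a compact Riemann surface. We use the same letter for a point of
$C$ and its image in $G$. The induction hypothesis for $S\cup\{[c,c]\}$ and the
Corollary for $S$ give:
\begin{itemize}
\item[$(*)$] {\em Let $V\in C$ and $w_V(c)=0$, where $c$ is real and lies in no
segment of $S$. Then $V\in\cR$, the zero $c$ is simple, and $w_V$ has $n-1$
other zeros, all in the segments of $S$.}
\end{itemize}
It follows that
\begin{equation}\label{nz}
B_V(x,y)\not\equiv0\ \text{ on }C,\qquad\text{for }\alpha\leq x<y\leq\beta.
\end{equation}
Indeed, take a real $c$ outside all $n$ segments, and $V\in C$ with $w_V(c)=0$.
Then $V\in\cR$. If $B_V(x,y)$ were zero, $V$ would satisfy a system of $n+1$
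segments, contrary to the Corollary.

By (\ref{nz}), $V_0$ is an isolated zero of $B_V(\alpha,\beta)$ on $C$. By
Hurwitz's theorem, it is a limit of zeros of $B_V(x,y)$ as $x\downarrow\alpha$
and $y\uparrow\beta$. Since $\cR$ is closed, it suffices to fix
$\alpha<x<y<\beta$ and prove that all zeros of $B_V(x,y)$ on $C$ belong to
$\cR$.

Let $\Omega$ be the open set of those $V\in C$ for which $w_V$ has no zeros on
$[x,y]$. All other points of $C$ belong to $\cR$, by $(*)$. On $\Omega$ define
$$\psi(V)=\frac{B_V(x,y)}{\sqrt{w_V(x)}\,\sqrt{w_V(y)}},$$
using a branch of $\sqrt{w_V}$ continuous on $[x,y]$. This function is
holomorphic, and depends neither on the branch nor on the basis. We have to show
that it has no zeros.

Suppose that it has one. Then the meromorphic function $\psi^2$ on $C$ is not
constant, by (\ref{nz}). So $\psi(\Omega)$ is an open set containing $0$, and
$$\mu=\inf\big(\psi(\Omega)\cap\R\big)\in[-\infty,0)$$
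is not a value of $\psi$. Choose $V_k\in\Omega$ with $\psi(V_k)<0$,
$\psi(V_k)\to\mu$ and $V_k\to V\in C$. Then $V\notin\Omega$. By $(*)$ we have
$V\in\cR$, and $w_V$ has exactly one zero $c$ in $[x,y]$, which is simple.
Choose bases of $V_k$ converging to a real basis of $V$.

If $x<c<y$, then $w_V(x)w_V(y)<0$. So $\psi(V_k)^2$ has a limit which is at most
$0$. This contradicts $\psi(V_k)\to\mu$.

Otherwise we may assume by symmetry that $c=x$. Write
$$\psi(V_k)=\frac{B_{V_k}(x,y)}{B_{V_k}(y,y)}\cdot
\frac{\sqrt{w_{V_k}(y)}}{\sqrt{w_{V_k}(x)}}.$$
The real function $B_V(t,y)$ does not vanish for $x\leq t<y$, by Lemma~2, nor
for $t=y$. So the first factor has a positive limit. The argument of the second
factor is half the increment of $\arg w_{V_k}$ along $[x,y]$. This increment is
the sum of the signed angles under which $[x,y]$ is seen from the $n$ zeros of
$w_{V_k}$. One zero tends to $x$, and its angle is less than $\pi$ in absolute
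value. The others tend to real points outside $[x,y]$, and their angles tend to
$0$. Hence $|\arg\psi(V_k)|\leq\pi/2+o(1)$, which contradicts $\psi(V_k)<0$.
\qed

The segments joining consecutive points of each $A_j$ form a system of
$\sum a_j=n$ segments. By Lemma~3, {\em every solution of Problem~$1'$ belongs
to $\cR$, and so is real}. It remains to count the solutions.
\medskip

\noindent
{\bf Lemma 4.} {\em Let $h:(\C^n,0)\to(\C^n,0)$ be a holomorphic germ with
$h^{-1}(\R^n)\subset\R^n$. Then $h'(0)$ is invertible.}
\medskip

{\em Proof.} Let $v$ be a vector of the standard basis. The set $h^{-1}(\C v)$
is defined by $n-1$ equations, so it contains a non-constant holomorphic germ
$\gamma(s)=\sum_{l\geq1}\gamma_ls^l$. Such a germ cannot take only real values,
so $h\circ\gamma\not\equiv0$. After a change of parameter,
$h(\gamma(s))=s^mv$ with $m\geq1$. Then $\gamma(s)$ and $\gamma(e^{\pi i/m}s)$
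are real for small real $s$, so $\gamma_l$ and $e^{\pi il/m}\gamma_l$ are real.
Hence $\gamma_l=0$ for $l<m$, and $h'(0)\gamma_m=v$. Thus $h'(0)$ is surjective.
\qed

Let $V$ be a solution, and $A=\bigcup A_j$. Suppose that some $x\in A$ is a base
point. Dividing $V$ by $z-x$, we get an element of $\cR$ whose Wronskian has
degree at most $n-2$. It satisfies the system of $n-1$ segments joining
consecutive points of each $A_j\setminus\{x\}$, contrary to the Corollary. So
$A$ contains no base points. By Lemma~2, $w_V$ has a zero in the interior of
each of our $n$ segments, and therefore no zeros in $A$.

Choose one point $x_j$ in each $A_j$, and let $y\in A_j\setminus\{x_j\}$ be any
of the remaining $n$ points of $A$. The values of $(f_1,f_2)$ at $x_j$ and $y$
are non-zero and proportional, so
$$(x_j-t)B_V(x_j,t)=\lambda\,(y-t)B_V(y,t),\qquad\lambda\neq0.$$
As $w_V(y)\neq0$, the zero $t=y$ of $B_V(x_j,t)$ is simple. For $U\in G$ near
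$V$, let $h_y(U)$ be the nearby zero of $B_U(x_j,t)$. It is holomorphic in $U$.
Since $x_j$ is not a base point of $U$, the $j$-th Schubert variety is given
near $V$ by
\begin{equation}\label{loc}
h_y(U)=y,\qquad y\in A_j\setminus\{x_j\}.
\end{equation}
For the same reason, $U$ solves Problem~$1'$ for the sets obtained by moving
each $y$ to $h_y(U)$. If all $h_y(U)$ are real, these sets are again separated,
and so $U$ is real. By Lemma~4, applied in a real affine chart centered at $V$,
the $n$ functions $h_y-y$ are local coordinates on $G$. So the varieties
(\ref{loc}) are smooth and transversal at every solution, and Pieri's formula
gives exactly $\Ka$ solutions. This proves Theorems~$1'$ and~1.
\qed

\noindent
{\bf Remark.} The computation in Lemma~1 works in every genus. Let $f$ be a
non-constant meromorphic function on a compact Riemann surface with an
antiholomorphic involution $\sigma$, and put $g=\overline{f\circ\sigma}$.
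{\em If $\sigma$ fixes all critical points of $f$, then $g=M\circ f$ for a
M\"obius transformation $M$.} This is not needed above, but it answers the total
reality problem of \cite{ess}, which is described as open in \cite{sh}.

To prove it, compose $f$ with a M\"obius transformation to make its critical
values finite. The functions $f$ and $g$ have the same critical points with the
same multiplicities. So the difference $\phi=S_f-S_g$ of their Schwarzian
derivatives is a quadratic differential with at most simple poles at these
points. Elsewhere, in a local coordinate $z$, the function
$$u=\frac{f-\bar g}{\sqrt{f'}\;\overline{\sqrt{g'}}}$$
is smooth and defined up to sign. As $1/\sqrt{f'}$ and $f/\sqrt{f'}$ solve
$2y''+S_fy=0$, we have $2\partial^2u=-S_fu$, and similarly
$2\partial^2\bar u=-S_g\bar u$. A change of coordinate $z=z(\zeta)$ divides $u$
by $|z'|$. Hence the form
$\eta=\bar\phi\,(u\,\partial\bar u-\bar u\,\partial u)\,d\bar z$
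is independent of the coordinate, and $2\,d\eta=|\phi u|^2dz\wedge d\bar z$. At
a critical point $c$ we have $f(c)=\overline{g(c)}$. So near $c$ we have
$u=O(|z-c|)$, the first derivatives of $u$ are bounded, and $\eta$ is bounded.
Stokes' formula gives $\phi u=0$. Since $f\not\equiv\bar g$, we get $S_f=S_g$,
which is the assertion.

\begin{thebibliography}{99}

\bibitem{ess} T. Ekedahl, B. Shapiro and M. Shapiro, First steps towards total
reality of meromorphic functions, Moscow Math. J., 6 (2006), 95--106.

\bibitem{er} A. Eremenko, Disconjugacy and the secant conjecture, Arnold Math.
J., 1 (2015), 339--342.

\bibitem{eg} A. Eremenko and A. Gabrielov, Rational functions with real critical
points and the B. and M. Shapiro conjecture in real enumerative geometry,
Ann. Math., 155 (2002), 105--129.

\bibitem{eg2} A. Eremenko and A. Gabrielov, Elementary proof of the B. and
M. Shapiro conjecture for rational functions, arXiv:math/0512370.

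\bibitem{egsv} A. Eremenko, A. Gabrielov, M. Shapiro and A. Vainshtein, Rational
functions and real Schubert calculus, Proc. AMS, 134 (2006), 949--957;
arXiv:math/0407408.

\bibitem{efk} P. Etingof, E. Frenkel and D. Kazhdan, A general framework for the
analytic Langlands correspondence, arXiv:2311.03743.

\bibitem{fa} G. Faltings, Real projective structures on Riemann surfaces,
Compositio Math., 48 (1983), 223--269.

\bibitem{gh} P. Griffiths and J. Harris, Principles of algebraic geometry,
Wiley, New York, 1978.

\bibitem{kp} S. Karp and K. Purbhoo, Universal Pl\"ucker coordinates for the
Wronski map and positivity in real Schubert calculus, arXiv:2309.04645.

\bibitem{ks} M. Kummer and E. Shamovich, Real fibered morphisms and Ulrich
sheaves, arXiv:1507.06760.

\bibitem{lp} J. Levinson and K. Purbhoo, A topological proof of the
Shapiro--Shapiro conjecture, Invent. Math., 226 (2021), 521--578.

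\bibitem{mtv} E. Mukhin, V. Tarasov and A. Varchenko, The B. and M. Shapiro
conjecture in real algebraic geometry and the Bethe ansatz, Ann. Math.,
170 (2009), 863--881.

\bibitem{pw} E. Peltola and Y. Wang, Large deviations of multichordal
SLE$_{0+}$, real rational functions, and zeta-regularized determinants of
Laplacians, J. Eur. Math. Soc., 26 (2024), 469--535.

\bibitem{re} F. Rellich, Perturbation theory of eigenvalue problems, Gordon and
Breach, New York, 1969.

\bibitem{sh} B. Shapiro, Total reality of meromorphic functions in positive
genus, arXiv:2612.44853.

\bibitem{so} F. Sottile, Real solutions to equations from geometry, AMS,
Providence, RI, 2011.

\end{thebibliography}
\end{document}
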